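\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Borcherds polyhedra and a characterization of the Leech lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Coxeter polyhedra in $\HH^n$ that behave like the chambers of Borcherds lattices: there are infinitely many walls, the limit set is full, and an isotropic vector $e$ has bounded inner product with the simple roots. We assume neither integrality nor symmetry. Combining a new result on faces with the dimension bound of Guo and Zheng for polytopes, we show that $n\le 25$ when the walls through $e$ are of type $A$, in particular when there are none. This bound is sharp. Without that condition we obtain $n\le 36$.

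If the inner product is constant and $n\ge 25$, we prove that the polyhedron is Conway's. Equivalently, in dimension at least $24$ the Leech lattice gives the only covering of Euclidean space by congruent balls that meet at Coxeter angles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Borcherds polyhedra}
The chamber of the reflection group of $\mathrm{II}_{25,1}$ was computed by Conway \cite[Chapter~27]{CS}. It is a polyhedron in $\HH^{25}$ with one wall for each point of the Leech lattice $\Lambda$, and a certain isotropic vector has inner product $1$ with every simple root. Following a question of Borcherds \cite{B90}, Brandhorst and Mezzedimi \cite[Theorem~1.2]{BM} determined the even hyperbolic lattices with infinitely many simple roots of norm $2$, all of bounded inner product with one isotropic vector. They found $194$ such \emph{Borcherds lattices}. The largest rank is $26$, and it occurs only for $\mathrm{II}_{25,1}$.

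Their proof is arithmetic. In this paper we discard the lattice and ask whether Conway's polyhedron is still extremal. We work in signature $(n,1)$, opposite to that of \cite{BM}. The \emph{simple roots} of a Coxeter polyhedron are the inward normals of norm $2$ to its walls.

\begin{definition}\label{def}
A \emph{Borcherds polyhedron} is a Coxeter polyhedron $P\subseteq\HH^n$ with infinitely many walls such that:
\begin{enumerate}[(i)]
\item the closure $\overline P$ contains no nonempty open subset of $\partial\HH^n$;
\item there are an isotropic vector $e$, representing a point of $\overline P$, and a constant $C$ such that $e\cdot\alpha\in\{0\}\cup[1,C]$ for all simple roots $\alpha$.
\end{enumerate}
\end{definition}

Condition (i) holds when the reflection group has full limit set, so the chamber of a Borcherds lattice is a Borcherds polyhedron. In general all angles $\pi/m$ are allowed, disjoint walls may be at any real distance, and $P$ need not have any symmetry.

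\begin{theorem}\label{thm:bound}
Let $P\subseteq\HH^n$ be a Borcherds polyhedron.
\begin{enumerate}[(a)]
\item If $e$ lies on no wall, or more generally if all components of the diagram of walls through $e$ are of type $A_k$ or $\wt A_k$, then $n\le 25$. Conway's polyhedron attains this bound.
\item In all cases $n\le 36$.
\end{enumerate}
\end{theorem}

\subsection{Weyl vectors}
We call $e$ a \emph{Weyl vector} if $e\cdot\alpha=1$ for all simple roots, as in Conway's example. In this case the extremal polyhedron is unique.

\begin{theorem}\label{thm:weyl}
A Borcherds polyhedron of dimension $n\ge 25$ with a Weyl vector is isometric to Conway's polyhedron.
\end{theorem}

In Euclidean terms this singles out the Leech lattice among all point sets, periodic or not.

\begin{corollary}\label{cor:leech}
Let $d\ge 24$, and let $X\subseteq\RR^d$ be a set such that the closed balls of radius $\sqrt2$ around its points cover $\RR^d$. Assume that the squared distance between any two distinct points of $X$ is either at least $8$ or equal to $4+4\cos(\pi/m)$ for some integer $m\ge2$. Then $d=24$ and $X$ is congruent to the Leech lattice.
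\end{corollary}

By contrast, for $d=1$ every bi-infinite sequence of gaps $2$ and $\sqrt6$ defines such a set.

\subsection{Consequences for discrete groups}
Let $\Gamma$ be a discrete group of isometries of $\HH^n$ of finite covolume, and assume that the subgroup $W$ generated by its reflections is nontrivial. The quotient $\Gamma/W$ is the stabilizer in $\Gamma$ of a chamber of $W$. It has \emph{zero entropy} if it contains no hyperbolic isometry.

\begin{corollary}\label{cor:groups}
If $\Gamma/W$ is infinite and of zero entropy, then $n\le 36$. If in addition it contains $\ZZ^{n-1}$, then $n\le 25$, and this bound is sharp. The group $\Gamma$ need not be arithmetic.
\end{corollary}

Such groups are called quasi-reflective; see the survey \cite{Be}. Their chambers were studied by Nikulin \cite{N86,N96}, and Definition~\ref{def} is close to his notion of a restricted parabolic polyhedron. The results of \cite{BM} were obtained independently for K3 surfaces by Yu \cite{Y}, and they were extended in \cite{BKM,GMMRS}. These last four papers all concern integral lattices.

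We do not know whether $36$ can be replaced by $25$ in Theorem~\ref{thm:bound}(b), nor whether Theorem~\ref{thm:weyl} holds without a Weyl vector.

\subsection{Strategy}
Borcherds \cite{B87} found a Coxeter polytope of finite volume in $\HH^{21}$ as a face of type $D_4$ of Conway's polyhedron. A recent preprint of Guo and Zheng \cite{GZ} shows that $21$ is the largest possible dimension of such a polytope. We use their result as stated in Theorem~\ref{thm:GZ}. It then suffices to find in $P$ a Coxeter face of finite volume and small codimension, which we do in Theorem~\ref{thm:faces}.

The main case to exclude is a polytope whose vertices are all of type $A$. We treat it by maximizing, over the vertices, the distance from a fixed point weighted by a power of the Cartan determinant. An extremal vertex and a reduction to four consecutive dimensions also appear in \cite{GZ}.

For Theorem~\ref{thm:weyl} we show that all components of an ideal vertex have the same Coxeter number. The strange formula then forces $n=25$; its role in Conway's polyhedron goes back to \cite{B85}. We descend to an ideal vertex of type $\wt A_1^{24}$ and recover the Golay code and $\Lambda$. Here \cite{GZ} serves only to exclude angles other than $\pi/2$ and $\pi/3$. For these two angles, which are the ones occurring in \cite{BM}, Theorem~\ref{thm:weyl} does not depend on \cite{GZ}.

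\subsection{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:typeA} bounds the dimension of faces of type $A$. In Section~\ref{sec:bound} we prove Theorem~\ref{thm:bound} and Corollary~\ref{cor:groups}, and in Section~\ref{sec:weyl} we prove Theorem~\ref{thm:weyl} and Corollary~\ref{cor:leech}.

\section{Preliminaries on Coxeter polyhedra}\label{sec:prelim}

Our main references are \cite{V} and \cite{CS}.

\subsection{Basic definitions}
We view $\HH^n$ as a sheet of $\{x^2=-1\}$ in $\RR^{n,1}$. A \emph{Coxeter polyhedron} is a closed chamber $P=\{x: x\cdot\alpha\ge0\text{ for all }\alpha\in\Delta\}$ of a discrete reflection group, where $\Delta$ is the set of simple roots. For distinct $\alpha,\beta\in\Delta$, the number $b(\alpha,\beta)=-\alpha\cdot\beta$ is either $2\cos(\pi/m)$ with $m\ge2$, or at least $2$.

Subsets of $\Delta$ are regarded as diagrams. Two nodes are \emph{joined} if $b>0$, and they are \emph{simple neighbors} if $b=1$. A diagram is \emph{elliptic} if its Gram matrix is positive definite. It is \emph{affine} if it is connected and its Gram matrix is positive semidefinite and singular. An affine diagram $T$ has a null root $\delta_T$, a positive combination of its nodes, and $-\delta_T$ represents a point of $\overline P$.

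A \emph{core} is a diagram of type $D_4$ or $I_2(m)$ with $4\le m<\infty$. In a diagram without cores we have $b\in\{0,1\}\cup[2,\infty)$, and no node has three mutually orthogonal simple neighbors. Its connected elliptic subdiagrams are paths $A_k$, and its affine subdiagrams are cycles $\wt A_k$.

\subsection{Weights}
For an elliptic diagram $S$, let $\det S$ be its Gram determinant, and let $(\omega_\alpha)_{\alpha\in S}$ be the dual basis of its span. Then
\[
\omega_\alpha\cdot\omega_\beta\ge0,\qquad \omega_\alpha^2\ge\tfrac12,\qquad \det(S\setminus\{\alpha\})=\omega_\alpha^2\det S .
\]
In $A_{h-1}$ we have $\omega_p\cdot\omega_q=p(h-q)/h$ for $p\le q$. The \emph{weight} of a simple root $\beta\notin S$ with respect to $S$ is $\lambda=\sum_{\alpha\in S}b(\alpha,\beta)\omega_\alpha$. Thus $-\lambda$ is the projection of $\beta$ to the span of $S$.

\subsection{Faces}
The faces of $P$ are the sets $F_S=P\cap S^\perp$ with $S$ elliptic, and $F_S$ has codimension $|S|$ \cite[Theorem~3.1]{V}. The facets of $F_S$ correspond to the nodes $\beta\notin S$ such that $S\cup\{\beta\}$ is elliptic. We call these nodes \emph{free} for $S$. If they are all orthogonal to $S$, then $F_S$ is a Coxeter polyhedron and they are its simple roots.

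\begin{theorem}[{\cite{B98}, \cite[Theorem~2.2]{Al}}]\label{thm:BA}
If $S$ has no component of type $A_k$ or $D_5$, then $F_S$ is a Coxeter polyhedron.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1 and Section~16]{GZ}}]\label{thm:GZ}
A hyperbolic Coxeter polytope of finite volume has dimension at most $21$.
\end{theorem}

We refer here to the revised version of \cite{GZ}; the version dated October 31, 2026 has the bound $81$. With any bound $N$ in place of $21$, our proof of Theorem~\ref{thm:bound} gives $\max(25,N+4)$ in (a) and $\max(36,N+9)$ in (b).

\subsection{Points at infinity}\label{sub:infinity}
Place a point $\xi\in\overline P\cap\partial\HH^n$ at infinity in the upper half-space model. The walls through $\xi$ bound a Euclidean Coxeter polyhedron $\Pi$. It is the product of a simplex for each affine component of their diagram, a cone for each elliptic component, and a Euclidean space.

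Any other wall $\beta$ is a hemisphere whose radius $r$ is inversely proportional to $\xi\cdot\beta$. Its center lies in $\Pi$, at distance $r\,b(\alpha,\beta)/2$ from a wall $\alpha$ through $\xi$. The node $\beta$ is joined to every affine component at $\xi$. We call $\xi$ an \emph{ideal vertex} if $\Pi$ is compact.

\begin{lemma}\label{lem:finite}
Let $P$ be a Borcherds polyhedron. Every point $\xi\neq e$ of $\overline P\cap\partial\HH^n$ is an ideal vertex and is isolated in this set. If $S$ is elliptic and not orthogonal to $e$, then $F_S$ is a polytope of finite volume.
\end{lemma}

\begin{proof}
The walls are locally finite in $\HH^n$, so a sequence of distinct simple roots tends to infinity. Any limit direction is isotropic and orthogonal to $e$, hence proportional to $e$. Thus every neighborhood of $e$ contains all but finitely many walls.

With $\xi$ at infinity, the hemispheres therefore lie in a bounded region. Condition (i) forces $\Pi$ to be bounded, which gives the first claim. If $e\notin S^\perp$, then the closure of $F_S$ meets finitely many walls and has finitely many points at infinity.
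\end{proof}

\section{Faces of type $A$}\label{sec:typeA}

This section is devoted to the following result. The face in question need not be a Coxeter polytope.

\begin{proposition}\label{prop:typeA}
Let $P$ be a Coxeter polyhedron, and let $F=F_{S_0}$ be a face which is a polytope of finite volume, with $|S_0|\le3$. If the diagram formed by $S_0$ and its free nodes contains no core, then $\dim F\le24$.
\end{proposition}

Assume that $N=\dim F\ge25$. In this section vertices and edges are those of $F$, and ``free'' refers to $S_0$.

\subsection{A function on vertices and edges}
Fix a point $z$ in the relative interior of $F$. For an elliptic diagram $S\supseteq S_0$, let $f(S)$ be the hyperbolic cosine of the distance from $z$ to $S^\perp$. Equivalently, the projection of $z$ to $S^\perp$ has norm $-f(S)^2$. Set
\[
\Phi(\Sigma)=f(\Sigma)(\det\Sigma)^{1/4},\qquad \Phi(S)=f(S)(2\det S)^{1/4},
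\]
where $\Sigma$ is the diagram of a finite vertex and $S$ is the diagram of a noncompact edge.

At a finite vertex $v$ with diagram $\Sigma$, write $z=f\,(v+u)$ with $f=f(\Sigma)$ and $u\in v^\perp$. Then $u^2<1$. For a free node $\alpha\in\Sigma$ put
\[
w=|\omega_\alpha|,\qquad c=u\cdot\omega_\alpha/w\in[0,1).
\]
The \emph{edge of $\alpha$} has diagram $S=\Sigma\setminus\{\alpha\}$ and leaves $v$ in the direction $\omega_\alpha$. We have
\begin{equation}\label{eq:edge}
\det S=w^2\det\Sigma,\qquad f(S)^2=f^2(1-c^2).
\end{equation}

\subsection{Ideal vertices}
The horospherical section of $F$ at an ideal vertex $\xi$ is a product of simplices of dimensions $l_j\ge1$, with $\sum l_j=N-1$. The $j$-th factor comes from an affine diagram $T_j$ consisting of $l_j+1$ free nodes and some nodes of $S_0$. So $T_j$ is a cycle, and its null root $\delta_j$ is the sum of its nodes. Put $H_j=z\cdot\delta_j$.

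An edge at $\xi$ is obtained by deleting one free node from each $T_j$. All these edges have isomorphic diagrams. Let $D$ be the largest value of $f$ among them.

\begin{lemma}\label{lem:cusp}
We have $D^2>\frac1{12}\sum l_jH_j^2$. If $\xi$ is the end of the edge of a node $\alpha$ at a finite vertex, then $D^2>7f^2w^2(1-c)^2$.
\end{lemma}

\begin{proof}
Put $\xi$ at infinity and $z$ at height $1$ above a point $x_z$. The edge above a vertex $x$ of the section satisfies $f(S)^2=1+|x-x_z|^2$. The vertices of the $j$-th factor correspond to the free nodes of $T_j$. If two such nodes cut the cycle into arcs of lengths $p$ and $q$, the corresponding vertices have squared distance $H_j^2pq/(p+q)$. This increases with $p$ and $q$, so we get a lower bound by ignoring the nodes of $S_0$. A uniformly chosen vertex of the factor thus has variance at least
\[
\frac{H_j^2}{2(l_j+1)^2}\sum_{p=1}^{l_j}p(l_j+1-p)=\frac{H_j^2\,l_j(l_j+2)}{12(l_j+1)} .
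\]
Summing over $j$ proves the first inequality.

In the second situation $\delta_j$ is proportional to $v+\omega_\alpha/w$. Taking inner products with $z$ and $\alpha$ gives $H_j=m_jfw(1-c)$, where $m_j=-\delta_j\cdot\alpha$. We have $m_j\ge2$ unless $\alpha$ is joined to $T_j$ by just one simple edge, and then $m_j=1$. Since there is no $D_4$, this happens for at most two cycles, each with at most three nodes. Hence $\sum l_jm_j^2\ge4(N-1)-12\ge84$.
\end{proof}

\begin{lemma}\label{lem:maxfinite}
The maximum of $\Phi$ is not attained at a noncompact edge.
\end{lemma}

\begin{proof}
Suppose that it is attained at $S$. Then $f(S)=D$ for each ideal end of the edge. If one end is a finite vertex $\Sigma$, then Lemma~\ref{lem:cusp} and \eqref{eq:edge} give $1+c>7w^2(1-c)$. Therefore
\[
\frac{\Phi(S)^4}{\Phi(\Sigma)^4}=2w^2(1-c^2)^2<\tfrac27(1+c)^3(1-c)\le\tfrac27\cdot\tfrac{27}{16}<1,
\]
a contradiction.

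So both ends are ideal. Their cycles $T_j$ and $T_j'$ are indexed by the components of $S$ that contain free nodes. Write $\delta_j=\theta+\gamma$ and $\delta_j'=\theta+\gamma'$, where $\theta$ is the sum of the nodes of the component. Then $M_j=-\delta_j\cdot\delta_j'=2+b(\gamma,\gamma')\ge2$. As $\delta_j$ and $\delta_j'$ span $S^\perp$, we have $D^2=2H_jH_j'/M_j\le H_jH_j'$. Applying Lemma~\ref{lem:cusp} at both ends, we obtain
\[
D^2>\frac1{24}\sum l_j(H_j^2+H_j'^2)\ge\frac{N-1}{12}D^2,
\]
which is absurd.
\end{proof}

\subsection{The edges at a maximal vertex}
From now on $v$ is a finite vertex at which $\Phi$ is maximal, and $\alpha\in\Sigma$ is free.

If the edge of $\alpha$ is noncompact, maximality gives $D\le f(2w^2)^{-1/4}$. By Lemma~\ref{lem:cusp} we get $c>1-7^{-1/2}2^{-1/4}w^{-3/2}$. In particular
\begin{equation}\label{eq:noncompact}
c^2>0.21\ \text{ always},\qquad c^2>0.58\ \text{ if }w^2\ge\tfrac32,\qquad c^2>0.74\ \text{ if }w^2\ge3 .
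\end{equation}

Now let the edge be compact, of length $t$, and let $S\cup\{\beta\}$ be the diagram of its other end. Write $\beta=-\lambda-sv$, where $\lambda$ is the weight of $\beta$ with respect to $\Sigma$, $s>0$ and $s^2=\lambda^2-2$. Let $w'$ be the length of $\omega_\beta$ in $S\cup\{\beta\}$.

The projections of $\alpha$ and $\beta$ to the plane $S^\perp$ have lengths $1/w$ and $1/w'$. Their inner product is $-B$, where $B$ is the sum of $b(\alpha,\beta)$ and the inner product of the weights of $\alpha$ and $\beta$ with respect to $S$. Hence
\[
\cosh t=Bww',\qquad \sinh t=sw' .
\]
Along the edge, $f$ is multiplied by $\cosh t-c\sinh t$ and the determinant by $w^2/w'^2$. With $A=Bw^2$, maximality reads
\begin{equation}\label{eq:max}
\cosh t-c\sinh t\le\sqrt{w'/w}=\sqrt{\cosh t/A}.
\end{equation}
For $0<\varepsilon<1$ the right side is at most $\varepsilon\cosh t+1/(4\varepsilon A)$. Since $a\cosh t-c\sinh t\ge\sqrt{a^2-c^2}$ for $a\ge c$, it follows that
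\begin{equation}\label{eq:compact}
c^2\ge(1-\varepsilon)^2-(4\varepsilon A)^{-2}.
\end{equation}

\begin{lemma}\label{lem:triangle}
Either $b(\alpha,\beta)\ge2$, and then $B\ge2$, or $b(\alpha,\beta)=1$ and $\alpha,\beta$ have a common neighbor in $S$. If that neighbor lies in a component of $S$ with $q-1$ nodes, then $B\ge2-1/q$.
\end{lemma}

\begin{proof}
Assume $b(\alpha,\beta)\le1$, so that all edges of $\Sigma\cup\{\beta\}$ are simple. If this diagram had no triangle, all its nodes would have degree at most $2$, since there is no $D_4$. It would then be positive semidefinite, although it spans $\RR^{n,1}$. A triangle must contain $\alpha$ and $\beta$, because $\Sigma$ and $S\cup\{\beta\}$ are elliptic. Its third node is an end of a path $A_{q-1}$ in $S$, and its fundamental weight has norm $1-1/q$.
\end{proof}

Call a component $C$ of $\Sigma$ \emph{exceptional} if it has a free node $\alpha$ with compact edge such that either $|C|=1$ and $s<1$, or $|C|=2$ and $b(\alpha,\beta)=1$.

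\begin{lemma}\label{lem:exceptional}
There are at most two exceptional components.
\end{lemma}

\begin{proof}
For an exceptional $C$ write $\lambda=\lambda_C+\mu$, where $\lambda_C$ is the projection to the span of $C$. By Lemma~\ref{lem:triangle}, $\lambda_C$ is either $b\omega_\alpha$ with $b\ge2$, or the sum of the two fundamental weights of $A_2$. So $\lambda_C^2\ge2$, and $\lambda_C$ has inner product at least $1$ with each fundamental weight of $C$. In particular $|\mu|\le s$.

We have $s<1$ also when $|C|=2$. Indeed $S\cup\{\beta\}$ is a union of paths, so $\mu$ is then zero or the weight of an end of a path, and $s^2=\mu^2$. In both cases $\mu^2<1$, so $\mu$ is zero or a fundamental weight.

Let $C'$ be a second exceptional component, with data $\beta',\lambda',\mu',s'$. Then $\beta'\ne\beta$, since $\mu^2<1$. From $\beta\cdot\beta'=\lambda\cdot\lambda'-ss'>-1$ we get $\beta\cdot\beta'=0$, that is, $\lambda\cdot\lambda'=ss'<1$. This forces $\lambda_C\cdot\lambda'=\lambda\cdot\lambda'_{C'}=0$. Thus $\mu\cdot\mu'=ss'\ge|\mu||\mu'|$, and $\mu=\mu'$ is a fundamental weight. Three exceptional components would give three mutually orthogonal simple neighbors of the corresponding node.
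\end{proof}

\subsection{Proof of Proposition~\ref{prop:typeA}}
Let $C$ be a non-exceptional component of $\Sigma$ with $p\ge1$ free nodes, and let $u_C$ be the projection of $u$ to its span. We claim that
\begin{equation}\label{eq:share}
u_C^2>\min(p,21)/21 .
\end{equation}
By Lemma~\ref{lem:exceptional}, the non-exceptional components contain at least $N-4\ge21$ free nodes. So \eqref{eq:share} contradicts $u^2<1$ and proves the proposition. Note that $u_C^2\ge c^2$ for every free node of $C$.

First let $|C|=1$. By \eqref{eq:noncompact} we may assume that the edge is compact. Then $w^2=\frac12$, $A\ge1$ and $s\ge1$. If $\sinh t\ge1$, put $y=\cosh t\ge\sqrt2$. Then \eqref{eq:max} gives
\[
c^2\ge\frac{y}{y+1}\cdot\frac{\sqrt y-1}{\sqrt y+1}>0.05 .
\]
If $\sigma=\sinh t\le1$, we use $w'\le\sigma$ in \eqref{eq:max} and obtain
\[
c\sigma\ge\sqrt{1+\sigma^2}-2^{1/4}\sqrt\sigma\ge(1+\sigma)(2^{-1/2}-2^{-3/4})>0.224\,\sigma .
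\]
In both cases $c^2>0.05>1/21$.

Now let $C$ be a path with $h-1\ge2$ nodes. A node with $q-1$ nodes on one side and $q'-1$ on the other has $w^2=qq'/(q+q')$. Every free node with compact edge satisfies $A\ge5/4$. Indeed, by Lemma~\ref{lem:triangle}, $A\ge4/3$ if $b(\alpha,\beta)\ge2$. Otherwise $h\ge4$, and $A\ge3/2$ for an interior node, while $A\ge(2h-3)/h$ for an end. If $2\le i\le(p+1)/2$, the $i$-th free node from either end satisfies
\begin{equation}\label{eq:A}
w^2\ge\frac{i(p+1-i)}{p+1},\qquad A\ge\Bigl(2-\frac1i\Bigr)w^2 .
\end{equation}

We can also use these two nodes together. Put $y_q=u\cdot\omega_q$ and $y_0=y_h=0$, so that $u_C^2=\sum_{q=1}^h(y_q-y_{q-1})^2$. Let the nodes be at positions $q$ and $h-q'$, and let $c_0^2$ be a lower bound for $c^2$ at both. By the Cauchy--Schwarz inequality and $|S_0|\le3$,
\begin{equation}\label{eq:factor}
u_C^2\ge\frac{y_q^2}{q}+\frac{y_{h-q'}^2}{q'}\ge c_0^2\Bigl(2-\frac{q+q'}{h}\Bigr)\ge c_0^2\Bigl(2-\frac{2i+3}{p+4}\Bigr).
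\end{equation}

The following table lists the lower bounds given by \eqref{eq:A} and \eqref{eq:compact}. In the last four rows we use the factor from \eqref{eq:factor}.
\[
\begin{array}{c|c|c|c|c|c|c}
p& i& A&\varepsilon& c^2&\text{factor}& u_C^2\\ \hline
1\text{--}2& 1&5/4&0.42&0.109&1&0.109\\
3\text{--}4&2&3/2&0.35&0.195&1&0.195\\
5\text{--}8&3&5/2&0.24&0.403&1&0.403\\
9\text{--}14&3&7/2&0.18&0.514&17/13&0.672\\
15\text{--}18&4&21/4&0.14&0.623&27/19&0.885\\
19\text{--}20&4&28/5&0.13&0.638&35/23&0.970\\
\ge21&4&63/11&0.13&0.644&39/25&1.004
\end{array}
\]
By \eqref{eq:noncompact}, the bounds on $c^2$ hold for noncompact edges as well. In each row the last entry implies \eqref{eq:share}. \qed

\section{The dimension bound}\label{sec:bound}

Let $P\subseteq\HH^n$ be a Borcherds polyhedron. A node, or a diagram, is \emph{vertical} if it is orthogonal to $e$. The hypothesis of Theorem~\ref{thm:bound}(a) says that there is no vertical core. So Theorem~\ref{thm:bound} follows from Theorem~\ref{thm:GZ} and the next statement.

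\begin{theorem}\label{thm:faces}\hfill
\begin{enumerate}[(a)]
\item If $n\ge26$ and there is no vertical core, then $P$ has a Coxeter face of finite volume and codimension at most $4$.
\item If $n\ge37$, then $P$ has a Coxeter face of finite volume and codimension at most $9$.
\end{enumerate}
\end{theorem}

\subsection{No vertical cores}
Under the assumptions of (a), any core defines the desired face, by Theorem~\ref{thm:BA} and Lemma~\ref{lem:finite}. If there were no core, Proposition~\ref{prop:typeA} would apply to a non-vertical facet and give $n-1\le24$. This proves (a).

\subsection{Avoiding the vertical cores}
Assume that $P$ has no face as in (b). We first observe:
\begin{equation}\tag{$*$}
\text{every connected elliptic diagram with at most $9$ nodes that contains a core is vertical.}
\end{equation}
For types other than $D_5$ this follows from Theorem~\ref{thm:BA} and Lemma~\ref{lem:finite}. A diagram $D_5$ either extends to $D_6$ or $E_6$, or is orthogonal to all its free nodes and so defines a Coxeter face. In particular all cores are vertical. We will construct a face of codimension at most $12$ to which Proposition~\ref{prop:typeA} applies.

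Place $e$ at infinity, with the notation of Section~\ref{sub:infinity}. The radii of the hemispheres lie between two positive constants. No hemisphere covers the center of another, so $\Pi$ is unbounded. We choose a point $p\in\Pi$ by prescribing its coordinate for each vertical component $T$ that contains a core.

\begin{itemize}
\item If $T$ is elliptic, we take a point so far from the walls of $T$ that any hemisphere above $p$ is disjoint from them.
\item If $T$ is one of $\wt E_6,\wt E_7,\wt E_8,\wt F_4,\wt G_2,\wt B_3$, it has a unique core $G$. We take the vertex opposite to a node $\gamma\in G$. For $\wt E_k$ we let $\gamma$ be the neighbor of the branch node on a shortest arm.
\item Otherwise $T$ is $\wt B_k$ or $\wt D_k$ with $k\ge4$, or $\wt C_k$ with $k\ge2$. It consists of a path $\alpha_1,\dots,\alpha_{k-1}$ and two nodes $\gamma,\gamma'$. Up to scale, its simplex is given by
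\[
\alpha_i\colon x_i\ge x_{i+1},\qquad
\gamma\colon x_{k-1}+x_k\ge0\ \text{ or }\ x_k\ge0,\qquad
\gamma'\colon x_1+x_2\le1\ \text{ or }\ x_1\le\tfrac12 .
\]
We take $(\frac14,\dots,\frac14)$. The substitution $x_i\mapsto\frac12-x_{k+1-i}$ exchanges the roles of $\gamma$ and $\gamma'$.
\end{itemize}

Since $\Pi$ has an unbounded factor, Lemma~\ref{lem:finite} lets us arrange that $p\notin\overline P$. The vertical line over $p$ then leaves $P$ through a non-vertical wall $\beta$. Let $r$ be its radius. The center of $\beta$ is at distance less than $r$ from $p$, and $\beta$ forms an elliptic diagram with the vertical walls through $p$. No core contains $\beta$. Hence $\beta$ is joined to at most one node of any path of vertical walls through $p$, and that node is an end.

For each vertical component $T$ we now define two sets $A_T$ and $R_T$, which are empty unless stated otherwise. The aim is that every core in $T$ either meets $R_T$, or has a node that does not form an elliptic diagram with $\{\beta\}\cup A_T$. For elliptic $T$ this already holds.

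\smallskip
\emph{Components with a unique core.} If $b(\beta,\gamma)\ge2$, there is nothing to do. Otherwise all edges from $\beta$ to $T$ are simple, and there is at least one.

Suppose that $\beta$ is orthogonal to $G$. Unless $G=I_2(6)$, a shortest path from $\beta$ to $G$ forms with $G$ a diagram $D_m$ or $B_m$ with $m\le9$, contrary to $(*)$. So $T=\wt G_2$, and we put $R_T=G$.

Suppose that $\beta$ is joined to $G$. By $(*)$ the diagram $G\cup\{\beta\}$ is not elliptic. This excludes $\wt E_k$: there the nodes of $G\setminus\{\gamma\}$ are interior to a path in $T\setminus\{\gamma\}$, so $G\cup\{\beta\}$ would be $D_5$. Thus $|G|=2$, and we let $A_T$ consist of one neighbor of $\beta$ in $G$.

\smallskip
\emph{The remaining components.} Every core of $T$ contains $\gamma$ or $\gamma'$. We treat $\gamma$, and proceed symmetrically for $\gamma'$. Let $G$ be the core of $\{\alpha_1,\dots,\alpha_{k-1},\gamma\}$, which is a diagram $D_k$ or $B_k$. There are three cases.

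\begin{enumerate}[(1)]
\item $b(\beta,\gamma)\ge2$. There is nothing to do.

\item $b(\beta,\gamma)\le1$ and $\beta$ is joined to $G$. A single neighbor in $G$ would give $D_5$ or $B_3$. So $\beta$ is joined to $\gamma$ and to an end $\alpha\in G$ of the path. We put $\alpha$ into $A_T$, and also the branch node of $G$ if $G=D_4$. Then $\{\beta,\gamma\}\cup A_T$ contains a cycle.

\item $\beta$ is orthogonal to $G$. We claim that $\beta$ is not joined to $\alpha_1$. Otherwise we get a diagram $D_{k+1}$ or $B_{k+1}$, so $k\ge9$. In the coordinates above, the center of $\beta$ is then $(r/\sqrt2,0,\dots,0)$. Case (1) or (2) holds for $\gamma'$, so $b(\beta,\gamma')\ge1$, and hence $r^2\le\frac12$. But the squared distance from the center to $p$ is at least $(k-1)/16\ge\frac12$, a contradiction.

Thus $\gamma'$ is the only node of $T$ joined to $\beta$, and case (1) holds for $\gamma'$. The center has coordinate $0$, and again $r^2\le\frac12$. So $T$ contributes $k/16\ge kr^2/8$ to the squared distance from the center to $p$. We put $R_T=T\setminus\{\gamma'\}$.
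\end{enumerate}

The inequality comparing the contribution of $T$ with $kr^2/8$ does not depend on the scale. Hence the sets $R_T$ from case (3) have at most $7$ nodes in total.

\smallskip
\emph{Conclusion.} Let $\nu_T$ be the largest number of mutually orthogonal simple neighbors of $\beta$ in $T$. Then $\sum\nu_T\le2$. In case (2) with $G=D_4$ the nodes $\alpha$ and $\gamma$ are orthogonal, and this cannot happen for both $\gamma$ and $\gamma'$. So $|A_T|\le\nu_T$ for all $T$, and $S_0=\{\beta\}\cup\bigcup A_T$ is a path with at most three nodes. It is orthogonal to the elliptic diagram $R=\bigcup R_T$. A component $\wt G_2$ with $R_T\ne\emptyset$ has $\nu_T=1$, and therefore
\[
|S_0|+|R|\le1+4+7=12 .
\]

By $(*)$, a connected elliptic extension of $R_T$ by one node would be vertical, hence equal to the affine diagram $T$. So no such extension exists, and $F_R$ is a Coxeter polyhedron whose simple roots are those orthogonal to $R$. Its face defined by $S_0$ has finite volume by Lemma~\ref{lem:finite}. By construction, $S_0$ and its free nodes in $F_R$ contain no core. Proposition~\ref{prop:typeA} gives $n-12\le24$. This proves Theorem~\ref{thm:faces}(b). \qed

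\subsection{Groups of finite covolume}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Let $P$ be a chamber of $W$, and write $\Gamma=W\rtimes\Theta$ with $\Theta$ the stabilizer of $P$. The nontrivial normal subgroup $W$ has full limit set, so $P$ satisfies (i). Since $\Theta$ is infinite, $P$ has infinite volume and therefore infinitely many walls. An infinite discrete group without hyperbolic elements is elementary of parabolic type \cite[\S5.5, \S12.2]{R}. So $\Theta$ fixes an isotropic vector $e$, which represents a point of $\overline P$.

As $\Gamma$ is finitely generated, $W$ is generated by finitely many $\Theta$-orbits of simple reflections. These orbits must contain all the simple reflections. Hence $e\cdot\alpha$ takes finitely many values, and (ii) holds after rescaling $e$. If $\Theta$ contains $\ZZ^{n-1}$, it acts cocompactly on the horospheres at $e$, and no wall passes through $e$. Now apply Theorem~\ref{thm:bound}. The group $\mathrm{O}^+(\mathrm{II}_{25,1})$ shows sharpness.
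\end{proof}

\section{Polyhedra with a Weyl vector}\label{sec:weyl}

Let $P$ be a Borcherds polyhedron with Weyl vector $e$, and assume $d=n-1\ge24$. A diagram $I_2(m)$ with $4\le m<\infty$ would define a Coxeter polytope of finite volume and dimension $n-2$, contradicting Theorem~\ref{thm:GZ}. So from now on
\[
b(\alpha,\beta)\in\{0,1\}\cup[2,\infty)
\]
for all distinct simple roots, and we make no further use of Theorem~\ref{thm:GZ}. By Lemma~\ref{lem:finite}, every affine diagram is a component of an ideal vertex.

\subsection{Existence of ideal vertices}
We use the counting method of Nikulin and Vinberg.

\begin{lemma}\label{lem:affine}
The diagram of $P$ contains an affine diagram.
\end{lemma}

\begin{proof}
Otherwise a facet of $P$ is a compact simple polytope of dimension $d$, and every non-elliptic diagram contains a pair with $b>2$. Hence no $2$-face is a triangle, and opposite sides of a quadrilateral have $b>2$. Two indefinite planes in $\RR^{n,1}$ are never orthogonal, so every quadrilateral has two consecutive sides whose nodes are joined. The diagram of a vertex is a forest. If the facet has $f_0$ vertices, it therefore has at most $(d-1)f_0$ quadrilaterals.

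By Nikulin's inequality \cite{N82}, the average number $a$ of sides of a $2$-face of a simple $d$-polytope satisfies $a<4+4/(d-2)$, so here $a<4.2$. There are $\binom d2f_0/a$ two-dimensional faces, and a proportion at least $5-a$ of them are quadrilaterals. Thus $(5-a)/a\le2/d$, which is false for $d\ge24$.
\end{proof}

\subsection{Coxeter numbers}
Consider an ideal vertex. Let its components have ranks $n_j$, Coxeter numbers $h_j$ and null roots $\delta_j$, and put $h=\min h_j$. Since $e\cdot\delta_j=h_j$, we have $\delta_j=h_j\delta$ with $e\cdot\delta=1$.

A node of a component is \emph{special} if its coefficient in $\delta_j$ is $1$. Deleting a special node from each component gives the diagram $S=\bigcup R_j$ of a \emph{special edge}. Let $\rho=\sum\rho_j$ be the sum of the fundamental weights of $S$. The strange formula of Freudenthal and de Vries states that
\[
\rho_j^2=n_jh_j(h_j+1)/12 .
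\]

Let $\beta$ be a simple root with $\delta\cdot\beta=-1/k\ne0$, and let $\lambda=\sum\lambda_j$ be its weight with respect to $S$. Each number $h_j/k=-\delta_j\cdot\beta$ lies in $\{1\}\cup[2,\infty)$. So either $k\le h/2$, or $k=h$. In the second case we call $\beta$ a \emph{section}.

The vector $e+k\beta$ is orthogonal to $\delta$, and modulo $\delta$ it equals $\rho-k\lambda$. The difference of two distinct sections $\beta,\beta'$ is also orthogonal to $\delta$. Computing norms, we get
\begin{equation}\label{eq:weyl}
(\rho-k\lambda)^2=2k(k+1),\qquad (\lambda-\lambda')^2=4+2b(\beta,\beta').
\end{equation}

\begin{proposition}\label{prop:homogeneous}
We have $d=24$, and $h_j=h$ for all $j$. Moreover, every wall $\beta\notin S$ through the other end of a special edge $S$ is a section with $\lambda^2\le2$.
\end{proposition}

\begin{proof}
For such a wall the diagram $S\cup\{\beta\}$ is positive semidefinite, so $\lambda$ is a dominant integral weight with $\lambda^2\le2$. If $k\le h/2$, then \eqref{eq:weyl} gives
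\[
\rho^2\le\bigl(\sqrt{2k(k+1)}+\sqrt2\,k\bigr)^2<8k^2+4k\le2h(h+1),
\]
whereas $\rho^2\ge dh(h+1)/12$. So $\beta$ is a section.

Call a component \emph{small} if $h_j=h$ and \emph{large} otherwise. Large components satisfy $h_j\ge2h$. We can choose $\beta$ so that the part of $\lambda$ in the large components has norm less than $2$. If the other end is finite, then $\lambda^2<2$. If it is ideal, we take $\beta$ joined to a small component of $S$.

With this choice every $\lambda_j$ is zero or minuscule. The identity $\sum_{\theta>0}(\theta\cdot\lambda_j)^2=h_j\lambda_j^2$, summed over the positive roots of $R_j$, then gives $2\rho_j\cdot\lambda_j=h_j\lambda_j^2$. So \eqref{eq:weyl} becomes
\begin{equation}\label{eq:defect}
\sum_jt_j=(24-d)h(h+1),\qquad t_j=(h_j-h)\bigl(n_j(h_j+h+1)-12h\lambda_j^2\bigr).
\end{equation}
If all components are small, then $d=24$ and we are done.

Assume that there are large components. One of them, say $R_j$, has $t_j\le0$, and hence $n_j<4\lambda_j^2<8$. The minuscule weights of $D_m$ have norms $1$ and $m/4$, and those of $E_6$ and $E_7$ have norms $4/3$ and $3/2$. So $R_j$ is of type $A$, with $h_j=n_j+1$ and $\lambda_j^2\le(n_j+1)/4$. Now $t_j\le0$ gives $n_j(n_j+2)\le h(2n_j+3)$, so $2h>n_j$, and therefore $n_j=2h-1$.

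For $h=2,3,4$ the inequality $t_j\le0$ requires $\lambda_j^2\ge\frac78,\frac{25}{18},\frac{91}{48}$. This leaves only the middle weight $\omega_h$, of norm $h/2$. Since $\lambda_j^2<2$, we conclude that
\[
h\in\{2,3\},\qquad R_j=A_{2h-1},\qquad\lambda_j=\omega_h,\qquad t_j=-h(h+1).
\]
Any other large component $R_i$ has $\lambda_i^2<1$, so $0<t_i\le h(h+1)$. This gives $n_i(3h+1)\le12h\lambda_i^2+h+1$. Hence $\lambda_i\ne0$ and $n_i\le4$, and there is at most one such $i$. In particular $\lambda$ is nonzero on every large component. The small components are of type $A_{h-1}$, with total rank at least $15$.

Now keep $\beta$ fixed and change the deleted nodes in the small components only. On each of them we can make the weight of $\beta$ zero or of norm $(h-1)/h\le\frac23$, as we wish. So we reach a special edge with respect to which $2<\lambda^2\le\frac83$. For this edge choose a section $\beta'$ as above. Then $\lambda'^2\le2$, so $\beta'\ne\beta$. Moreover $\lambda'_j\ne0$, so $\lambda\cdot\lambda'\ge\omega_h\cdot\lambda_j'\ge\frac12$. Hence
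\[
(\lambda-\lambda')^2\le\tfrac83+2-1<4,
\]
contradicting \eqref{eq:weyl}.
\end{proof}

It follows that a section is joined to exactly one node of each component, and that node is special. Thus sections, like special edges, correspond to \emph{special vertices} of the product of the standard alcoves in $\RR^{24}$. The number $\lambda^2$ is the squared distance between the vertices of $\beta$ and $S$. We record three facts.
\begin{enumerate}[(S1)]
\item Two sections have squared distance $4+2b\in\{4,6\}\cup[8,\infty)$.
\item Every special vertex is within squared distance $2$ of a section.
\item If a special vertex has squared distance exactly $2$ from a section, then the other end of its edge is ideal. Each component of that end contains a section at squared distance exactly $2$.
\end{enumerate}

\subsection{Descent to Coxeter number two}

\begin{proposition}\label{prop:descent}
There is an ideal vertex of type $\wt A_1^{24}$.
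\end{proposition}

\begin{proof}
By Lemma~\ref{lem:affine} and Proposition~\ref{prop:homogeneous}, it suffices to start from an ideal vertex with $h>2$ and to find an affine diagram of smaller Coxeter number. There are $23$ simply laced root systems of rank $24$ whose components have equal Coxeter numbers \cite[Chapter~18]{CS}. For $h\ge7$, the components together with a single section contain the following diagrams.
\[
\begin{array}{l|c|c|c}
\text{type of the vertex}& h&\text{subdiagram}&\text{its Coxeter number}\\ \hline
A_6^4,\ A_7^2D_5^2,\ D_6^4,\ E_6^4&\ge7&\wt D_4&6\\
A_8^3,\ A_9^2D_6,\ A_{11}D_7E_6&\ge9&\wt D_5&8\\
A_{12}^2,\ D_8^3,\ A_{15}D_9,\ A_{17}E_7,\ D_{10}E_7^2,\ E_8^3&\ge13&\wt E_6&12\\
D_{12}^2,\ A_{24},\ D_{16}E_8&\ge22&\wt E_7&18\\
D_{24}&46&\wt E_8&30
\end{array}
\]

For the types $A_5^4D_4$, $D_4^6$, $A_4^6$ and $A_3^8$ there are $5184$, $4096$, $15625$ and $65536$ special vertices. At most $72$, $154$, $265$ and $277$ of them are within squared distance $2$ of a given one. By (S2) there are at least $72$, $27$, $59$ and $237$ sections.

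In the first three cases, two sections are joined to the same nodes in two components. Their squared distance is less than $6$, so they are orthogonal, and we find $\wt A_3$. For $A_3^8$, at least $60$ sections are joined to a common node. They cannot be equidistant in $\RR^{24}$, and all squared distances are at most $8$. So two of them have $b\in\{1,2\}$, and we find $\wt A_2$ or $\wt A_1$.

For $A_2^{12}$, a special vertex has $289$ special vertices at squared distance less than $2$, and $1760$ at squared distance $2$. In (S3) one component is $\wt E_6$, so there are at least two components. The number of sections is therefore at least $3^{12}/(289+880)>454$. The sections lie on a sphere in $\RR^{24}$. A subset of a sphere with only two distances has at most $\binom{26}{2}=325$ points, because its indicator functions are given by quadratic polynomials. So the largest possible squared distance $8$ occurs, and we find $\wt A_1$.
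\end{proof}

\begin{lemma}\label{lem:golay}
At an ideal vertex of type $\wt A_1^{24}$, the sections form a translate of the extended Golay code.
\end{lemma}

\begin{proof}
The special vertices are the binary words of length $24$, and the squared distance is half the Hamming distance. By (S1) and (S2), the sections form a code of minimum distance at least $8$ and covering radius at most $4$.

Let a word have Hamming distance $4$ from a section. The ideal vertex in (S3) has a component $\wt D_4$, so it has Coxeter number $6$. It contains $A_1^{24}$, so it is of type $\wt D_4^6$. Thus the word has distance $4$ from six sections, and the minimum distance allows no more. The number of sections is
\[
2^{24}\Big/\Bigl(1+24+276+2024+\tfrac16\cdot10626\Bigr)=2^{12}.
\]
Up to translation and permutation, the extended Golay code is the only binary code of length $24$ with $2^{12}$ words and minimum distance $8$ \cite{DG}.
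\end{proof}

\subsection{Recovering the Leech lattice}
Use coordinates with $(x,a,a')^2=x^2-2aa'$ and $e=(0,0,-1)$. The simple roots are the vectors $\alpha_x=(x,1,x^2/2-1)$, where $x$ runs through a set $X\subseteq\RR^d$, and
\begin{equation}\label{eq:dist}
(x-y)^2=4+2b(\alpha_x,\alpha_y).
\end{equation}
With $e$ at infinity, the walls are the hemispheres of radius $\sqrt2$ around the points of $X$. Conway's polyhedron corresponds to $X=\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
We know that $d=24$. Call the midpoint $c$ of two points of $X$ at squared distance $8$ a \emph{center}. Centers exist by Proposition~\ref{prop:descent}. By Proposition~\ref{prop:homogeneous}, each center is an ideal vertex of type $\wt A_1^{24}$, with $\delta=(c,1,c^2/2)$. Since $\delta\cdot\alpha_x=1-(x-c)^2/2$, its walls and its sections are the points of $X$ at squared distance $2$ and $3$ from $c$. Let $K_c$ be the set of all these points.

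Multiply all lengths by $\sqrt8$. By \eqref{eq:dist} and Lemma~\ref{lem:golay}, in a suitable orthonormal basis
\[
K_c-c=\{\pm4e_i\}\cup\{\one-2\cdot\one_G: G\in\mathcal G\}.
\]
Here $\mathcal G$ is the Golay code, $\one_G$ is the indicator vector of $G$, and $\one=(1,\dots,1)$. The differences of these points generate the same lattice as the vectors $4(e_i\pm e_j)$, $2\cdot\one_G$ and $\one-4e_1$. This is a copy $\Lambda_c$ of the Leech lattice in its standard coordinates \cite[Chapter~4, \S11]{CS}. Let $Y_c$ be the coset of $\Lambda_c$ containing $K_c$. The set $K_c$ is symmetric about $c$, and it consists of all points of $Y_c$ within squared distance $24$ of $c$.

Call $v$ a \emph{step} at $c$ if $c+v$ is the midpoint of two sections at Hamming distance $16$. Then $c+v$ is again a center. The steps are the vectors with entries $\pm1$ on an octad $O$ and $0$ elsewhere, with an even number of minus signs. In particular $2v\in\Lambda_c$.

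We claim that $Y_{c+v}=Y_c$. After changing signs on a codeword we may assume $v=\one_O$. Then $K_{c+v}-c$ contains
\[
4e_i\ \ (i\in O),\qquad \pm4e_j\ \ (j\notin O),\qquad \one-2\cdot\one_G\ \ (|G\cap O|\le2),
\]
since these points have squared distance $16$ or $24$ from $v$. The restriction of $\mathcal G$ to $O$ is the even weight code, so the words with $|G\cap O|\le2$ generate $\mathcal G$. The differences of the listed points therefore generate $\Lambda_c$. Thus $\Lambda_c\subseteq\Lambda_{c+v}$. The two lattices have the same covolume, and the claim follows.

The points $c\pm4e_j$ with $j\notin O$ are sections at $c+v$. So $-v$, and by symmetry $v$, is a step at $c+v$. Hence $c+2v$ is a center with $Y_{c+2v}=Y_c$. As $2v\in\Lambda_c$, we get $K_{c+2v}=K_c+2v$, so the steps at $c+2v$ are those at $c$.

By iteration $X$ contains $K_c+\Lambda_0$, where $\Lambda_0$ is generated by the vectors $2v$. This is the sublattice of index $2$ in $\Lambda_c$ formed by the vectors with even coordinates. The set $K_c$ meets both of its cosets in $Y_c$, so $Y_c\subseteq X$.

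In the original scale, the Leech lattice has covering radius $\sqrt2$ \cite[Chapter~23]{CS}, while distinct points of $X$ have distance at least $2$. Therefore $X=Y_c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:leech}]
By \eqref{eq:dist}, the vectors $\alpha_x$ with $x\in X$ are the simple roots of a Coxeter polyhedron in $\HH^{d+1}$ with Weyl vector $e$. Since the balls cover $\RR^d$, it has infinitely many walls and satisfies (i). The proof of Theorem~\ref{thm:weyl} shows that $X$ is congruent to $\Lambda$.
\end{proof}

\end{document}
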